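# The sharp sector for fully interlacing Veronese sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Athanasiadis and Wagner proved that the Veronese $r$-sections of a fully interlacing matrix of power series are fully interlacing. We show that the conclusion survives multiplication by a polynomial of any degree with zeros in a sector around the negative axis, although the hypothesis does not. For sequences, the largest possible half-angle is exactly $\lfloor r/2\rfloor\pi/r$. This solves a problem of Adm, Garloff and Tyaglov on generalized Hurwitz matrices, with the best constant. We also answer the three questions of Athanasiadis and Wagner on uniform triangulations.

## 1. Introduction

A real matrix is *totally nonnegative* (TN) if all its minors are nonnegative. Let $\mathcal A=\sum_{n\ge0}a_nx^n$ be a $p\times q$ matrix of real power series, and put $a_n=0$ for $n<0$. Following [AW], we call $\mathcal A$ *fully interlacing* if the block Toeplitz matrix
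$$L(\mathcal A)=(a_{v-u})_{u,v\in\mathbb Z}$$
is TN. A *sequence* means a column, so that $q=1$. For a scalar series $W=\sum w_nx^n$ we write $T(W)=(w_{v-u})$. For polynomials, full interlacing of $(P,Q)^\top$ is the classical interlacing relation $P\prec Q$ between real-rooted polynomials with nonnegative coefficients.

Fix $r\ge2$. The Veronese sections of $\mathcal A$ are $\mathsf S_k\mathcal A=\sum_n a_{k+rn}x^n$ for $0\le k<r$. Put
$$V_r\mathcal A=\begin{pmatrix}\mathsf S_{r-1}\mathcal A\\ \vdots\\ \mathsf S_0\mathcal A\end{pmatrix},\qquad V'_r\mathcal A=(\mathsf S_0\mathcal A\ \cdots\ \mathsf S_{r-1}\mathcal A).$$

Let $\Sigma_\alpha=\{z\ne0:|\arg z|<\alpha\}$. Let $\mathcal P_\alpha$ be the set of real polynomials with positive leading coefficient and all zeros in the closed sector $-\overline{\Sigma_\alpha}$.

### Previous results

The Veronese theorem of Athanasiadis and Wagner [AW, Theorem 5.3] states that if $\mathcal A$ is fully interlacing, then so are $V_r\mathcal A$ and $V_r'\mathcal A$. Its hypothesis forces all zeros of all nonzero entries to be real.

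For a single polynomial $W$, the matrix $L(V_rW)$ is the generalized Hurwitz matrix of Goodman and Sun [GS], who gave a determinantal criterion for it to be TN. The following is known in terms of zeros.

- Holtz, Khrushchev and Kushel [HKK] proved that if $W\neq0$ and $L(V_rW)$ is TN, then $W$ has no zero in $\Sigma_{\pi/r}$.
- Asner [As] and Kemperman [Ke] proved that $W\in\mathcal P_{\pi/2}$ suffices for $r=2$. By passing to a submatrix, it suffices for all even $r$.
- For general $r$, Adm, Garloff and Tyaglov [AGT, concluding section] record a sufficient sector which shrinks as $\deg W$ grows. They ask for a sufficient condition independent of the degree.

### New results

Let $\Pi_q$ be the $q\times q$ matrix with ones on the superdiagonal, $x$ in the lower left corner, and zeros elsewhere. Thus $\Pi_1=x$ and $\Pi_q^q=xI$. Define
$$\alpha(r,1)=\frac{\pi}{r}\Big\lfloor\frac r2\Big\rfloor,\qquad \alpha(r,q)=\frac{\pi}{2rq}\Big\lfloor\frac{2rq}{q+1}\Big\rfloor\quad(q\ge2).$$

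**Theorem 1.**

(a) Let $\mathcal A$ be a fully interlacing $p\times q$ matrix of power series. Then $V_r(\mathcal A\,W(\Pi_q))$ is fully interlacing for every $W\in\mathcal P_{\alpha(r,q)}$. Likewise, $V'_r(W(\Pi_p)\mathcal A)$ is fully interlacing for every $W\in\mathcal P_{\alpha(r,p)}$.

(b) The angle $\alpha(r,1)$ is best possible for every $r\ge 2$: if $\alpha>\alpha(r,1)$, then $V_rW$ fails to be fully interlacing for some $W\in\mathcal P_\alpha$.

(c) No angle greater than $\pi/(q+1)$ can replace $\alpha(r,q)$. Hence, for $q\ge2$, the angle $\alpha(r,q)$ is within $\pi/(2rq)$ of the optimum, and is optimal when $q+1$ divides $2r$.

The case $W=1$ is the theorem of Athanasiadis and Wagner. For sequences, (a) says that $V_r(W\mathcal A)$ is fully interlacing. In particular, $P\prec Q$ implies $\mathsf S_k(WP)\prec\mathsf S_k(WQ)$ for all $W\in\mathcal P_{\alpha(r,1)}$. Taking $\mathcal A=1$ answers the question in [AGT]: for odd $r$, the exact degree-independent half-angle is $\frac\pi2-\frac{\pi}{2r}$.

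The case $q=1$ with $r$ even already follows from [As, Ke, AW]. The new cases are odd $r$, including sharpness, and $q\ge2$. When $q\ge2$ and $q+1\nmid 2r$, we do not determine the exact optimum.

For matrices, $W(\Pi_q)$ cannot be replaced by the scalar $W(x)$, since $V_r((1+x)I_2)$ has a minor equal to $-1$.

Part (a) comes from a general theorem on deleting columns of a Toeplitz matrix. For $0<\alpha\le\pi/2$, call a set $X\subseteq\mathbb Z$ *$\alpha$-dense* if, for some $c\in\mathbb R$, one of the following holds:

(i) $X\supseteq c+\frac\pi\alpha\mathbb Z$;

(ii) $X$ contains a strictly increasing sequence $(s_k)_{k\in\mathbb Z}$ with $s_k\in I_k:=[c+k\ell,\,c+(k+1)\ell]$, where $\ell=\frac{\pi}{2\alpha}$.

**Theorem 2.** If $X$ is $\alpha$-dense and $W\in\mathcal P_\alpha$, then deleting the columns indexed by $X$ from $T(W)$ leaves a TN matrix.

For example, if $W\in\mathcal P_{\pi/r}$, then deleting any one residue class of columns modulo $r$ leaves a TN matrix. Any $r-1$ columns avoid some residue class. So this strengthens Schoenberg's theorem [Sc] that, for such $W$, the minors of $T(W)$ of order less than $r$ are nonnegative.

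Sections 2–4 prove these theorems. Section 5 shows that, for sequences, $W$ may also be multiplied by any power of $1+x+\dots+x^{r-1}$. Section 6 answers Questions 6.2 and 6.3 of [AW] affirmatively and the second part of Question 6.4 negatively.

### Standard tools

We use the following facts.

- **AESW theorem** [AESW]. The matrix $T(A)$ is TN if and only if
$$A=cx^me^{\gamma x}\prod_i(1+\alpha_ix)\Big/\prod_j(1-\beta_jx),$$
with nonnegative parameters and $\sum\alpha_i+\sum\beta_j<\infty$.
- **Fekete's criterion** [Pi, Chapter 2]. If all minors of a finite matrix with consecutive rows and consecutive columns are positive, then all its minors are positive.
- **Products and flips** [AW, Theorems 4.1 and 4.3]. We have $L(\mathcal A\mathcal B)=L(\mathcal A)L(\mathcal B)$. Full interlacing is preserved by products and by the flip $\mathcal A\mapsto\mathcal A^\perp$ across the reverse diagonal.

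## 2. Zeros of polynomials with gaps

Let
$$f(\zeta)=\sum_{j=1}^nc_je^{\mu_j\zeta}\not\equiv0,$$
with real $c_j$ and real $\mu_1<\dots<\mu_n$. Let $Z(f)$ be its number of zeros in the strip $|\operatorname{Im}\zeta|<1$, counted with multiplicity.

One term dominates as $\operatorname{Re}\zeta\to\pm\infty$, so $f$ has finitely many zeros in any horizontal strip. By Rouché's theorem, sufficiently small changes of the $c_j$ and $\mu_j$ do not decrease $Z(f)$.

Write $\operatorname{var}$ for the number of sign changes of a sequence. The next lemma uses the classical method of Obreschkoff and Schoenberg for extending Descartes' rule to sectors; see [Mar, §41].

**Lemma 3.** If $c_j\sin\mu_j\neq0$ for all $j$, then
$$Z(f)\le \operatorname{var}(c_j\sin\mu_j)_{j=1}^n+\lfloor\mu_n/\pi\rfloor-\lfloor\mu_1/\pi\rfloor.$$

*Proof.* Replacing each $\mu_j$ by $(1+\varepsilon)\mu_j$ amounts to widening the strip. For small $\varepsilon>0$ this leaves the right side unchanged. So we may assume that $f$ has no zero on the boundary of the strip.

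Let $\varphi(t)$ be a continuous argument of $f(t+i)$ for $t\in\mathbb R$. Then
$$\varphi(-\infty)=\mu_1+a\pi,\qquad \varphi(+\infty)=\mu_n+b\pi$$
for some integers $a,b$.

Apply the argument principle to the rectangle with vertices $\pm R\pm i$, and let $R\to\infty$. The vertical sides contribute $2(\mu_n-\mu_1)$ in total. Since $f(\bar\zeta)=\overline{f(\zeta)}$, each horizontal side contributes $\varphi(-\infty)-\varphi(+\infty)$. Hence $Z(f)=a-b$.

The function $\varphi/\pi$ takes at least $\lfloor\mu_1/\pi\rfloor+a-\lfloor\mu_n/\pi\rfloor-b$ distinct integer values. Each gives a real zero of
$$\operatorname{Im}f(t+i)=\sum_jc_j\sin\mu_j\,e^{\mu_jt}.$$
By Descartes' rule for real exponents, there are at most $\operatorname{var}(c_j\sin\mu_j)$ such zeros. ∎

**Proposition 4.** Let $X$ be $\alpha$-dense. Let $\Lambda=\{\lambda_1<\dots<\lambda_n\}$ be a set of integers containing $X\cap[\lambda_1,\lambda_n]$. Then every nonzero real combination $F(z)=\sum_jc_jz^{\lambda_j}$ has at most $n-1$ zeros in $\Sigma_\alpha$, counted with multiplicity.

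*Proof.* We may assume $n\geq2$. Put $\mu_j=\alpha(\lambda_j-c)$ and $f(\zeta)=\sum c_je^{\mu_j\zeta}$. The substitution $z=e^{\alpha\zeta}$ shows that the number to be bounded is $Z(f)$. After a small perturbation, all $c_j$ are nonzero.

*Case (i).* Every multiple of $\pi$ in $[\mu_1,\mu_n]$ is one of the $\mu_j$. Suppose that $m$ of these multiples lie in the open interval. If $\mu_1$ or $\mu_n$ is a multiple of $\pi$, move it slightly inward.

Now work from left to right. Move each of the $m$ remaining exponents $\mu_j\in\pi\mathbb Z$ slightly, so that $c_j\sin\mu_j$ acquires the sign of $c_{j-1}\sin\mu_{j-1}$. Lemma 3 gives
$$Z(f)\le(n-1-m)+m=n-1.$$

*Case (ii).* Choose $k_j$ with $\lambda_j\in I_{k_j}$, taking $k_j=k$ whenever $\lambda_j=s_k$. Since $\lambda_j<\lambda_{j+1}$, we have $k_j\le k_{j+1}$.

Suppose that $k_{j+1}\ge k_j+2$. Then $s_{k_j+1}$ lies in $[\lambda_j,\lambda_{j+1}]$. It therefore belongs to $\Lambda$ and equals $\lambda_j$ or $\lambda_{j+1}$, contrary to the choice of labels. Thus $k_{j+1}-k_j\in\{0,1\}$.

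After another small perturbation, $k_j\pi/2<\mu_j<(k_j+1)\pi/2$ for all $j$. Apply Lemma 3 to $f$ and to $e^{\pi\zeta/2}f$, which have the same zeros, and add the results. Since $\lfloor y\rfloor+\lfloor y+\frac12\rfloor=\lfloor2y\rfloor$, we obtain
$$2Z(f)\le\operatorname{var}(c_j\sin\mu_j)+\operatorname{var}(c_j\cos\mu_j)+\sum_{j=1}^{n-1}(k_{j+1}-k_j).$$

Each step $j\to j+1$ contributes at most $2$ to the right side. This is clear if $k_{j+1}=k_j$. If $k_{j+1}=k_j+1$, note that the product $(c_j\sin\mu_j)(c_j\cos\mu_j)$ has sign $(-1)^{k_j}$. So exactly one of the two sequences changes sign at this step, and the contribution is $1+1$. Therefore $Z(f)\le n-1$. ∎

## 3. Total nonnegativity

### Proof of Theorem 2

For $n\ge1$, let $U_n$ be the set of real polynomials of degree $n$ with positive leading coefficient and all zeros in the open sector $-\Sigma_\alpha$. This set is connected, because all zeros can be moved simultaneously along straight lines to $-1$.

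*Step 1: minors with consecutive rows.* Let $K\subseteq\{0,\dots,n+k-1\}\setminus X$ have $k$ elements. We claim that
$$D(W):=\det(w_{v-u})_{0\le u<k,\ v\in K}>0\qquad\text{for all }W\in U_n.$$

Suppose $D(W)=0$. A dependence among the rows gives a nonzero real polynomial $G$ of degree less than $k$ such that $GW$ has no term with exponent in $K$. Thus $G(-z)W(-z)$ is supported on
$$\Lambda=\{0,\dots,n+k-1\}\setminus K.$$
This set has $n$ elements and contains every element of $X$ in its range. But $G(-z)W(-z)$ has at least $n$ zeros in $\Sigma_\alpha$, contradicting Proposition 4.

So $D$ has constant nonzero sign on $U_n$. The sign is positive because $T((1+x)^n)$ is TN.

*Step 2: all minors.* Suppose first that all zeros of $W$ lie in $-\Sigma_\alpha$. Fix $m\ge1$. For $\varepsilon>0$ write
$$W(x)(1+\varepsilon x)^{2m}(1+\varepsilon/x)^{2m}=\sum_jw^\varepsilon_jx^j=x^{-2m}W_\varepsilon(x).$$
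Then $W_\varepsilon\in U_n$ with $n=\deg W+4m$. Consider the finite matrix $(w^\varepsilon_{v-u})$ with $|u|,|v|\le m$ and $v\notin X$.

Take a minor with rows $u_0,\dots,u_0+k-1$ and column set $K$. It equals the minor of $T(W_\varepsilon)$ with rows $0,\dots,k-1$ and column set
$$K-u_0+2m\subseteq\{0,\dots,4m\}.$$
These columns avoid a translate of $X$, which is again $\alpha$-dense. By Step 1, the minor is positive. By Fekete's criterion, all minors of the finite matrix are positive.

Let $\varepsilon\to0$. Since $m$ was arbitrary, the theorem holds for $W$. For general $W\in\mathcal P_\alpha$, apply this case to $W(x+\delta)$ and let $\delta\downarrow0$. ∎

### Proof of Theorem 1(a)

Let $\mathcal B=\sum b_nx^n$ have $q$ columns. For $u=ru'+i$ with $0\le i<r$, the block of $L(V_r\mathcal B)$ in position $(u,v)$ is
$$[x^{v-u'}]\,\mathsf S_{r-1-i}\mathcal B=b_{rv+r-1-u}.$$
So, as observed in [AW], $L(V_r\mathcal B)$ is, up to a shift of row indices, the submatrix $L(\mathcal B)_J$ with column set
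$$J=\{0,\dots,q-1\}+rq\mathbb Z.$$

Also $L(\Pi_q)=T(x)$, and hence $L(W(\Pi_q))=T(W)$. Up to a shift of rows, we therefore have
$$L\big(V_r(\mathcal A\,W(\Pi_q))\big)=L(\mathcal A)\,T(W)_J. \tag{1}$$
Each column of $T(W)_J$ has finite support. By the Cauchy–Binet formula and Theorem 2, it suffices to show that $X=\mathbb Z\setminus J$ is $\alpha(r,q)$-dense.

*If $q=1$ and $r$ is even*, then $X\supseteq1+2\mathbb Z$, so (i) holds with $\alpha=\pi/2$.

*If $q=1$ and $r$ is odd*, then $\ell=r/(r-1)$. Take $c=0$ and $s_k=k+1$ for $0\le k\le r-2$. Extend by $s_{k+r-1}=s_k+r$. Then $s_k\in X$ and $k\ell\le s_k\le(k+1)\ell$, so (ii) holds.

*If $q\ge2$*, put $N=rq$ and $d=\lfloor2N/(q+1)\rfloor\ge2$. Then
$$\ell=N/d\ge(q+1)/2>1.$$
Take $c=(q-1)/2$. We may choose $s_0=q\in I_0$ and $s_{d-1}=N-1\in I_{d-1}$; note that $q<N-1$. For $0<k<d-1$, choose an integer $s_k$ in the interior of $I_k$. It lies strictly between $q$ and $N-1$, and hence in $X$. Extending by $s_{k+d}=s_k+N$ gives (ii).

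Finally, $\Pi_p^\perp=\Pi_p$, so
$$\big(V'_r(W(\Pi_p)\mathcal A)\big)^\perp=V_r\big(\mathcal A^\perp W(\Pi_p)\big).$$
This gives the assertion about $V_r'$. ∎

## 4. Sharpness

### Proof of Theorem 1(c)

Take $\mathcal A$ to be the $q\times q$ identity matrix and $W=1+2x\cos\phi+x^2$. The minor of $T(W)_J$ with rows $-1,\dots,q-2$ and columns $0,\dots,q-1$ is a tridiagonal determinant equal to
$$\frac{\sin((q+1)\phi)}{\sin\phi}.$$
It is negative for $\phi$ slightly greater than $\pi/(q+1)$. The remaining assertions follow from the definition of $\alpha(r,q)$. ∎

### Proof of Theorem 1(b)

For even $r$, use the preceding example with $q=1$. Now let $r\ge3$ be odd, and put
$$a=\alpha(r,1)=\frac{(r-1)\pi}{2r}.$$
We may assume $a<\alpha<\pi/2$. Choose $b$ with $a<b<\alpha$.

*Step 1: a polynomial with many zeros in $\Sigma_\alpha$.* Define
$$F_d(z)=4\sum_{j=0}^d\binom dj\sin(ja)\sin(jb)\,z^j.$$
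Since $ra\in\pi\mathbb Z$, the coefficient of $z^j$ vanishes whenever $r\mid j$. We claim that, for all large $d$, the polynomial $F_d$ has at least $d(r-1)/r$ zeros in $\Sigma_\alpha$.

We have
$$F_d(z)=\sum_\gamma\epsilon_\gamma(1+e^{-i\gamma}z)^d,$$
where $\gamma$ runs over the four angles
$$-(a+b)<-(b-a)<b-a<a+b$$
in $(-\pi,\pi)$, with signs $\epsilon_\gamma=-1,1,1,-1$ respectively.

Let $\gamma<\gamma'$ be neighbours in this list. Their mean $\beta$ is $-b$, $0$ or $b$, so the ray $\arg z=\beta$ lies in $\Sigma_\alpha$. On this ray, $|1+e^{-i\gamma}z|=|1+e^{-i\gamma'}z|$. This common value is strictly larger than the other two moduli, because $\gamma$ and $\gamma'$ are the two angles nearest to $\beta$ on the circle.

Define $z(t)$ by
$$e^{it}=\frac{1+e^{-i\gamma}z(t)}{1+e^{-i\gamma'}z(t)}.$$
As $t$ traverses $(0,\gamma'-\gamma)$, the point $z(t)$ traverses the ray. Fix a compact subinterval $I$ of $(0,\gamma'-\gamma)$. On a small complex neighbourhood of $I$, the map $z(t)$ is holomorphic and injective, with values in $\Sigma_\alpha$. On that neighbourhood,
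$$\frac{F_d(z(t))}{(1+e^{-i\gamma'}z(t))^d}=\epsilon_\gamma e^{idt}+\epsilon_{\gamma'}+o(1)$$
uniformly as $d\to\infty$.

The zeros $t_0$ of the main term are real and spaced $2\pi/d$ apart. On each circle $|t-t_0|=1/d$, the main term has modulus at least $\min_{|s|=1}|e^s-1|>0$. For large $d$, Rouché's theorem therefore gives at least $d|I|/(2\pi)-1$ zeros of $F_d$ near $z(I)$.

The three intervals $(0,\gamma'-\gamma)$ have total length $2(a+b)>4a$. Choose the three subintervals $I$ with total length greater than $4a$. Their images are disjoint compact sets, and $4a/(2\pi)=(r-1)/r$. The claim follows.

*Step 2: general position.* Take $d=rk$ with $k$ large. Then $F_d(z)/z$ is supported on
$$\Lambda=\{0\le\lambda\le d-2:\ \lambda\not\equiv-1\pmod r\}.$$
The size $n=(r-1)k$ of this set is even, and $F_d(z)/z$ has at least $n$ zeros in $\Sigma_\alpha$.

We use the General Position Theorem [ACGH, Chapter III, §1]: a general hyperplane meets an irreducible, nondegenerate, possibly singular complex curve of degree $e$ in $\mathbb P^m$, $m\ge2$, in $e$ distinct points, any $m$ of which are linearly independent.

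Apply it to the curve $z\mapsto[z^\lambda]_{\lambda\in\Lambda}$ in $\mathbb P^{n-1}$. The parametrization is injective because $0,1\in\Lambda$, so the curve has degree $d-2$.

A proper algebraic subset of $\mathbb C^n$ contains no nonempty open subset of $\mathbb R^n$. Hence we can perturb $F_d(z)/z$ to a real polynomial $F$, supported on $\Lambda$, such that:

- $F$ has $d-2$ simple zeros, at least $n$ of them in $\Sigma_\alpha$;
- the vectors $(z^\lambda)_{\lambda\in\Lambda}$ at any $n-1$ of these zeros are linearly independent.

Since $n$ is even, we can choose $n$ zeros $z_1,\dots,z_n\in\Sigma_\alpha$ forming a set closed under conjugation.

*Step 3: a negative minor.* For a monic polynomial $W=\prod_{i=1}^n(x+y_i)$, consider the following minor of $L(V_rW)$:
$$D(W)=\det(w_{rj-u})_{1\le u,j\le k-1}.$$
We have $w_j=e_{n-j}(y)$, where $e_m$ is the elementary symmetric polynomial. By the dual Jacobi–Trudi identity, $D(W)$ is the Schur polynomial $s_\nu(y)$, where $\nu$ has each of the parts $k-1,\dots,1,0$ repeated $r-1$ times. The numbers $\nu_i+n-i$ are exactly the elements of $\Lambda$. The bialternant formula thus gives
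$$D(W)=\pm\frac{\Phi(y)}{\prod_{i<j}(y_i-y_j)},\qquad \Phi(y)=\det(y_i^\lambda)_{1\le i\le n,\ \lambda\in\Lambda}.$$
See [Mac, I.3] for both identities.

By Step 2, the polynomials supported on $\Lambda$ that vanish at $z_1,\dots,z_{n-1}$ form a one-dimensional space, and $\Phi(z_1,\dots,z_{n-1},z)$ is a nonzero member of it. It is therefore a nonzero multiple of $F(z)$, so it has a simple zero at $z_n$.

Hence $D$ vanishes at the real polynomial $W_0=\prod(x+z_i)$, while $\partial D/\partial y_n\ne0$ there. By the chain rule, the gradient of $D$ with respect to $w_0,\dots,w_{n-1}$ is nonzero at $W_0$. So there are real monic $W$ arbitrarily close to $W_0$ with $D(W)<0$. When $W$ is close enough, its zeros remain in $-\Sigma_\alpha$. ∎

## 5. The factor $1+x+\dots+x^{r-1}$

Put $E_r=1+x+\dots+x^{r-1}$. For $r\ge5$, this polynomial has zeros outside the sector of Theorem 1. We show that its powers are nevertheless admissible factors for sequences.

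Related total positivity results for these factors appear in [GS, MW]. The next lemma adapts the pole-removal argument of Aissen, Schoenberg and Whitney [ASW]; compare [LP].

**Lemma 5.** Let $\mathcal A$ be a fully interlacing sequence, one of whose entries has finite radius of convergence $R$. Then $(1-x/R)\mathcal A$ is fully interlacing.

*Proof.* Let $\sum c_nx^n$ be that entry. By the AESW theorem it is meromorphic, and $R>0$ is its only pole of modulus at most $R$. Hence $c_{m+v}/c_m\to R^{-v}$ as $m\to\infty$.

For large $m$, the row $(c_{m+v})_v$ of $L(\mathcal A)$ lies above any prescribed finite set of rows. So any finite submatrix of $L(\mathcal A)$ remains TN when the row $(R^{-v})_v$ is placed on top. Take such a submatrix with consecutive columns.

Whitney's reduction theorem [Wh] says the following. If a TN matrix has first row $(b_1,\dots,b_{j+1},0,\dots,0)$ with $b_j,b_{j+1}>0$, then subtracting $b_{j+1}/b_j$ times column $j$ from column $j+1$ leaves it TN.

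Apply this from right to left. Each column $v$ except the first has $R^{-1}$ times the original column $v-1$ subtracted from it. Deleting the top row and the first column leaves a TN submatrix of $L((1-x/R)\mathcal A)$. Every minor of that matrix lies in such a submatrix. ∎

**Proposition 6.** If $\mathcal A=(A_0,\dots,A_{p-1})^\top$ is fully interlacing, then so is $\mathcal B=(B_0,\dots,B_{p-1})^\top$, where
$$B_k=x\sum_{i<k}A_i+\sum_{i\ge k}A_i.$$

*Proof.* Assume $\mathcal A\ne0$. We have
$$\mathcal B=E_p(\Pi_p)\mathcal A=(1-x)\,\mathcal C,\qquad \mathcal C=(I-\Pi_p)^{-1}\mathcal A.$$
Since $L((I-\Pi_p)^{-1})=T(1/(1-x))$ is TN, the sequence $\mathcal C$ is fully interlacing.

Suppose first that every $A_i$ has radius of convergence greater than $1$. Then $B_0(1)>0$, so the entry $B_0/(1-x)$ of $\mathcal C$ has radius exactly $1$. Lemma 5 shows that $\mathcal B$ is fully interlacing.

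In general, the entries of $\mathcal A$ have finitely many poles in $|x|\le1$, all positive. Repeated use of Lemma 5 gives a finite product $Q=\prod_j(1-x/R_j)$, with $R_j>0$, such that $Q\mathcal A$ is fully interlacing and has no such poles. By the first case, $Q\mathcal B$ is fully interlacing. Now multiply on the right by the fully interlacing $1\times1$ matrix $1/Q$. ∎

**Corollary 7.** If $\mathcal A$ is a fully interlacing sequence, $W\in\mathcal P_{\alpha(r,1)}$ and $n\ge0$, then $V_r(E_r^nW\mathcal A)$ is fully interlacing.

*Proof.* Comparing coefficients gives $V_r(E_rP)=E_r(\Pi_r)V_rP$ for every scalar series $P$. By Theorem 1 and Proposition 6, $V_r(E_r^nW)$ is fully interlacing. Now apply (1) with $q=1$ and with $E_r^nW$ in place of $W$. ∎

## 6. Uniform triangulations

We use the setting of [At] and [AW, §6]. A triangulation of the simplex $\sigma_n$ on $n$ vertices is *uniform* if its restrictions to faces of equal dimension have equal face numbers. These numbers form its $f$-triangle $\mathcal F$.

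For $m\le n$, there are unique polynomials $p_{m,k}$ such that an $\mathcal F$-uniform triangulation of any $(m-1)$-dimensional complex $\Delta$ has $h$-polynomial
$$h_{\mathcal F}(\Delta)=\sum_{k=0}^mh_k(\Delta)\,p_{m,k}.$$
Put
$$H_m=h_{\mathcal F}(\sigma_m),\qquad\theta_m=H_m-h_{\mathcal F}(\partial\sigma_m),\qquad\mathcal A_{\mathcal F}=(p_{n,0},\dots,p_{n,n})^\top.$$
The $H_m$ have nonnegative coefficients. By [At], we have $p_{0,0}=1$ and
$$p_{m,k}=\theta_m+x\sum_{i<k}p_{m-1,i}+\sum_{i=k}^{m-1}p_{m-1,i}. \tag{2}$$
Also by [At], the $r$-fold edgewise subdivision $\mathcal G=\operatorname{esd}_r(\mathcal F)$ satisfies
$$h_{\mathcal G}(\Delta)=\mathsf S_0\big(E_r^m\,h_{\mathcal F}(\Delta)\big). \tag{3}$$

The triangle $\mathcal F$ has the *strong interlacing property* if:

- $H_m$ is real-rooted for $2\le m<n$;
- for $2\le m\le n$, either $\theta_m=0$, or $\deg\theta_m=m-1$ and $H_{m-1}\prec\theta_m$.

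**Theorem 8.**

(a) If $\mathcal F$ has the strong interlacing property, then so does $\operatorname{esd}_r(\mathcal F)$ for every $r\ge2$.

(b) If $\mathcal A_{\mathcal F}$ is fully interlacing, then so is $\mathcal A_{\operatorname{esd}_r(\mathcal F)}$. Moreover, $\mathcal A_{\mathcal F}$ is fully interlacing for the $r$-colored barycentric subdivision, for every $r\ge1$ and every $n$.

(c) The strong interlacing property does not imply that $\mathcal A_{\mathcal F}$ is fully interlacing.

Part (a) was known for $r=2$ [AW, Proposition 6.1]. Earlier work related to (b) concerns the finite coefficient matrix of the $p_{n,k}$, which is a submatrix of $L(\mathcal A_{\mathcal F})$ [LM, MWZ].

*Proof of (a).* Write $E=E_r$, and use primes for the polynomials attached to $\operatorname{esd}_r(\mathcal F)$. By Corollary 7, $H_m'=\mathsf S_0(E^mH_m)$ is real-rooted for $m<n$. For $2\le m\le n$, equation (3) gives
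$$\begin{aligned}\theta'_m&=\mathsf S_0\big(E^{m-1}\theta_m+E^{m-1}(E-1)H_m\big)\\&=\mathsf S_0(E^{m-1}\theta_m)+\sum_{j=1}^{r-1}x\,\mathsf S_j(E^{m-1}H_m).\end{aligned}\tag{4}$$

The $h$-polynomial of a triangulated $(m-2)$-sphere is monic of degree $m-1$, so $\deg H_m=m-1$. The argument of $\mathsf S_0$ in the first line of (4) thus has nonnegative coefficients and degree $rm-1$. Its coefficient of $x^{r(m-1)}$ is positive, because $E^{m-1}(E-1)$ has a positive coefficient in degree $(r-1)(m-1)$. Hence $\deg\theta_m'=m-1$.

We have $H_{m-1}\prec\theta_m$ by assumption. The strong interlacing property also gives $H_{m-1}\prec H_m$; this is [At, Theorem 6.1], as used in the proof of [AW, Proposition 6.1]. Apply Corollary 7 to these two pairs. Since $H'_{m-1}=\mathsf S_0(E^{m-1}H_{m-1})$, we obtain
$$H'_{m-1}\prec\mathsf S_0(E^{m-1}\theta_m),\qquad \mathsf S_j(E^{m-1}H_m)\prec H'_{m-1}\quad(1\le j<r).$$
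Since $P\prec Q$ implies $Q\prec xP$, the nonzero polynomial $H'_{m-1}$ interlaces every summand in the second line of (4). It therefore interlaces their sum $\theta'_m$.

*Proof of (b).* By (3), $\mathcal A_{\operatorname{esd}_r(\mathcal F)}=\mathsf S_0(E_r^n\mathcal A_{\mathcal F})$. This is a subsequence of $V_r(E_r^n\mathcal A_{\mathcal F})$, so Corollary 7 gives the first assertion.

The barycentric subdivision of a simplex is a cone over its boundary, so all its $\theta_m$ vanish. Suppose inductively that $(p_{m-1,0},\dots,p_{m-1,m-1})^\top$ is fully interlacing. By (2) and Proposition 6, so is $(p_{m,0},\dots,p_{m,m-1})^\top$.

Appending $p_{m,m}=xp_{m,0}$ only inserts adjacent copies of rows into the associated matrix, which preserves total nonnegativity. This proves the case $r=1$. The $r$-colored barycentric subdivision is the $r$-fold edgewise subdivision of the barycentric subdivision, so the general case follows from the first assertion.

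*Proof of (c).* Barycentrically subdivide the boundary of a tetrahedron. In each of its four faces, stellarly subdivide one of the six small triangles. Choose these triangles so that the midpoint $w$ of one fixed edge lies in exactly one of them. Then $w$ has degree $5$.

Cone over this sphere from an interior point $v$, and stellarly subdivide the edge $vw$. The result is a uniform triangulation of $\sigma_4$. The link of $vw$ was a pentagon, so the last subdivision adds $x(1+3x+x^2)$ to the $h$-polynomial. Hence
$$H_2=1+x,\qquad H_3=1+5x+2x^2,$$
$$\theta_2=0,\qquad\theta_3=x+x^2,\qquad\theta_4=x+3x^2+x^3.$$
Clearly $H_2\prec\theta_3$. Also $H_3\prec\theta_4$, because
$$\frac{-3-\sqrt5}2<\frac{-5-\sqrt{17}}4<\frac{-3+\sqrt5}2<\frac{-5+\sqrt{17}}4<0.$$
So the strong interlacing property holds. From (2),
$$\begin{aligned}p_{4,0}&=1+16x+18x^2+2x^3,&p_{4,1}&=12x+21x^2+4x^3,\\p_{4,3}&=4x+21x^2+12x^3,&p_{4,4}&=2x+18x^2+16x^3+x^4.\end{aligned}$$
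The polynomials $p_{4,3},\,p_{4,4},\,xp_{4,0},\,xp_{4,1}$ give four consecutive rows of $L(\mathcal A_{\mathcal F})$. Their coefficients of $x,\dots,x^4$ form the minor
$$\det\begin{pmatrix}4&21&12&0\\2&18&16&1\\1&16&18&2\\0&12&21&4\end{pmatrix}=-37.$$
Thus $\mathcal A_{\mathcal F}$ is not fully interlacing. ∎
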